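\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\bG{{\mathbf G}}
\newcommand\CB{{\mathcal B}}
\newcommand\CF{{\mathcal F}}
\newcommand\CR{{\mathcal R}}
\newcommand\CS{{\mathcal S}}
\newcommand\CT{{\mathcal T}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fz{{\mathfrak z}}
\newcommand\al{{\alpha}}
\newcommand\Om{{\Omega_{\wti W}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\rank{\operatorname{rank}}
\newcommand\sgn{\mathsf{sgn}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
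\numberwithin{equation}{subsection}

\begin{document}

\title[Spin representations and the Casimir element]{Spin representations of Weyl groups and eigenspaces of the Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof of Ciubotaru's theorem relating the genuine representations of the pin cover of a Weyl group to nilpotent orbits and Springer representations. The uniqueness of an orthogonal projection replaces two of the main ingredients in the proof of Ciubotaru and He.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $W$ be the Weyl group of a reduced crystallographic real root system $\Phi=(V,R,V^\vee,R^\vee)$ whose roots span $V$. Choose positive roots $R^+$ and a $W$-invariant inner product $\langle~,~\rangle$ on $V$, and give $V^\vee$ the dual inner product. The preimage $\wti W$ of $W$ in $\mathsf{Pin}(V)$ is a central extension of $W$ by a group $\{1,z\}$. A representation of $\wti W$ is called genuine if $z$ acts by $-1$. The set $\widehat{\wti W}_{\mathsf{gen}}$ of irreducible genuine representations was determined one type at a time by Schur, Morris, Read and others. Ciubotaru \cite{C} discovered that their lists are organized by nilpotent orbits. The purpose of this paper is to give a short proof of his theorem.

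The link with nilpotent orbits is provided by the Casimir element
\begin{equation}\label{e:omega}
\Om=z\sum_{\substack{\al>0,\ \beta>0\\ s_\al(\beta)<0}}|\check\al|\,|\check\beta|\ \wti s_\al\wti s_\beta\ \in\bC[\wti W],
\end{equation}
where $\wti s_\al=\al/|\al|$ lifts the reflection $s_\al$. (For the factor $z$, see Remark \ref{r:sign}.) It acts on each $\wti\sigma\in\widehat{\wti W}_{\mathsf{gen}}$ by a scalar $\wti\sigma(\Om)$. The simple complex modules of the Clifford algebra of $V$ are genuine representations, called spin modules. We write $\sim$ for the equivalence relation identifying $\wti\sigma$ with $\wti\sigma\otimes\sgn$.

Let $G$ be the simply connected complex group with root system $\Phi$, with Lie algebra $\fg$ and Cartan subalgebra $\fh=V^\vee\otimes_\bR\bC$. We identify nilpotent orbits with conjugacy classes of $\mathfrak{sl}_2$-triples $(e,h,f)$, and we always take $h\in\fh$. Write $\fz_e$ for the centralizer of the triple in $\fg$, and $\CT_0(G)$ for the set of classes with $\fz_e$ toral. The element $e$ is distinguished when $\fz_e=0$. Let $A(e)$ be the component group of the centralizer of $e$ in the adjoint group, and let $\widehat{A(e)}_0$ be the set of its irreducible representations of Springer type. The Springer representations $\sigma_{e,\phi}$, $\phi\in\widehat{A(e)}_0$, are normalized so that the zero orbit gives $\sgn$.

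\begin{theorem}[{\cite[Theorem 1.0.1]{C}}]\label{t:main}
There exists a surjection $\Psi:\widehat{\wti W}_{\mathsf{gen}}\to\CT_0(G)$ whose fiber over each class $[(e,h,f)]$ satisfies the following.
\begin{enumerate}
\item Every $\wti\sigma$ in the fiber has $\wti\sigma(\Om)=\langle h,h\rangle$.
\item For each $\phi\in\widehat{A(e)}_0$ and each spin module $S$, some member of the fiber occurs in $\sigma_{e,\phi}\otimes S$. Each member of the fiber occurs in at least one of these tensor products.
\item Suppose that $e$ is distinguished. Given $\phi\in\widehat{A(e)}_0$, the $\wti\sigma$ which have $\wti\sigma(\Om)=\langle h,h\rangle$ and occur in $\sigma_{e,\phi}\otimes S$ for some $S$ form a single $\sim$-class. This defines a bijection
\[
\{\sigma_{e,\phi}:\phi\in\widehat{A(e)}_0\}\longleftrightarrow\Psi^{-1}[(e,h,f)]/_\sim .
\]
\end{enumerate}
\end{theorem}

The proof in \cite{C} goes through the types, using combinatorics for the classical ones and character tables and computer calculations for the exceptional ones. The closest earlier work, and the simplest proof known to us, is the uniform proof of Ciubotaru and He \cite{CH}. They specialize Green polynomials at $-1$, multiply by the spin character, and compute the inner products of the resulting virtual characters $\Sigma_{e,\phi}$. To get from there to the theorem, they use two further results. The first is a geometric formula for the action of the diagram automorphism $-w_0$ on each cohomology group of a Springer fiber \cite[Theorem 1.2]{CH}. It identifies $\Sigma_{e,\phi}$ with the extended Dirac index of a tempered module for an extended graded Hecke algebra. The second is the analogue of Vogan's conjecture proved by Barbasch, Ciubotaru and Trapa \cite{BCT}.

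We show that both results can be dispensed with. Let $\CS$ be the sum of the spin modules, and let $\CF$ be the span of the characters of the $\sigma_{e',\phi'}\otimes\CS$ with $\langle h',h'\rangle>\langle h,h\rangle$. We compute in two ways the component of the character of $\sigma_{e,\phi}\otimes\CS$ orthogonal to $\CF$. By the orthogonality of Green functions, it is $\Sigma_{e,\phi}$. By the formula for the square of the Dirac operator, it is the character of
\begin{equation}\label{e:E}
E_{e,\phi}=\text{the $\langle h,h\rangle$-eigenspace of $\Om$ in }\sigma_{e,\phi}\otimes\CS .
\end{equation}
Hence the $E_{e,\phi}$ are actual representations with known inner products, and the theorem can be read off.

This comparison (\S\ref{s:compare}) is the new step. The characters $\Sigma_{e,\phi}$, their inner products (\S\ref{s:orth}), and the idea of twisting by $-w_0$ are due to \cite{CH}. The Dirac operator and its square are due to \cite{BCT}, and the cancellation of traces in \S\ref{s:dirac} is the index argument of \cite{CT,CH}. We reprove what we need from these papers. Apart from textbook facts, we quote only the Springer correspondence, the orthogonality relations for Green functions, and Lusztig's construction of standard modules. These are stated in \S\S\ref{s:springer}--\ref{s:hecke}, and none of them involves $\wti W$. We do not discuss the variant for the generalized Springer correspondence that is also given in \cite{C}.

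\section{Preliminaries}\label{sec:prelim}

Put $n=\dim V$. Let $\Pi$ be the set of simple roots, $w_0$ the longest element of $W$, and $(~,~)$ the pairing of $V$ with $V^\vee$. A representation of a finite group $\Gamma$ and its character are denoted by the same symbol, and $[~,~]_\Gamma$ is the usual Hermitian product on class functions. Functions on $W$ are pulled back to $\wti W$, and $w$ denotes the image of $\wti w\in\wti W$.

\subsection{The spin modules}
The Clifford algebra $C(V)$ has relations $v^2=-\langle v,v\rangle$, $v\in V$. The group $\wti W\subset C(V)$ is generated by the $\wti s_\al$, $\al\in\Pi$, and $z$ is the element $-1$. In $C(V)$ we have
\begin{equation}\label{e:cliff}
\wti s_\al\,v=-s_\al(v)\,\wti s_\al,\qquad \al\in R,\ v\in V.
\end{equation}
The complexification of $C(V)$ is $\bigoplus_S\End(S)$, summed over the spin modules. Their number $\kappa$ is $1$ for $n$ even and $2$ for $n$ odd. The automorphism $v\mapsto-v$ fixes the spin module in the first case, and exchanges the two spin modules $S^\pm$ in the second. Thus $S\otimes\sgn\cong S$, respectively $S^+\otimes\sgn\cong S^-$. In both cases, $\CS=\bigoplus_SS$ carries an invertible operator $\epsilon$ that anticommutes with $V$. Let $\chi$ be the character of $\wti W$ on $\CS$.

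\begin{lemma}\label{l:chi}
We have $|\chi(\wti w)|^2=\kappa\det_V(1+w)$.
\end{lemma}

\begin{proof}
If $\sgn(w)=-1$, then $\wti w$ anticommutes with $\epsilon$ and $w$ has the eigenvalue $-1$, so both sides vanish. If $\sgn(w)=1$, then $\wti w$ has trace $\chi(\wti w)/\kappa$ on each $S$, so conjugation by $\wti w$ has trace $|\chi(\wti w)|^2/\kappa$ on $C(V)$. By (\ref{e:cliff}), this conjugation is the natural action of $w$ on $C(V)\cong\bigwedge^\bullet V$, which has trace $\det_V(1+w)$.
\end{proof}

\subsection{The Casimir element}
In $\bC[\wti W]$, put $\tau_\al=|\check\al|\,\wti s_\al$ and $\tau=\sum_{\al>0}\tau_\al$.

\begin{lemma}\label{l:tau}
On any genuine representation, $\Om=-\tau^2$, and this operator commutes with $\wti W$.
\end{lemma}

\begin{proof}
When $z=-1$, we have $\tau_{-\al}=-\tau_\al$ and $\tau_\al\tau_\beta=-\tau_{s_\al(\beta)}\tau_\al$. Let $T_\pm$ be the sum of the $\tau_\al\tau_\beta$ over $\al,\beta>0$ with $\pm s_\al(\beta)>0$, and let $T'_\pm$ be the same sum with the two factors reversed. The substitution $\beta\mapsto\pm s_\al(\beta)$ gives $T_\pm=\mp T'_\pm$. Therefore
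\[
2\tau^2=(T_++T_-)+(T'_++T'_-)=2T_-=-2\Om .
\]
If $\al$ is simple, then $s_\al$ permutes $R^+\setminus\{\al\}$, so $\tau_\al\tau+\tau\tau_\al=2\tau_\al^2$. This is a scalar, and hence $\tau_\al$ commutes with $\tau^2$.
\end{proof}

\begin{remark}\label{r:sign}
The defining formula in \cite{C} is printed without $z$. With the convention $\wti s_\al^2=z$, that formula would act by $-|\check\al|^2$ in type $A_1$. The factor $z$ is what gives the value $S(\Om)=|\sum_{\al>0}\check\al|^2$ stated and used in \cite{C}.
\end{remark}

\subsection{Nilpotent orbits}
Put $c_e=\langle h,h\rangle$. Write $e<e'$ if $e$ lies in $\overline{G\cdot e'}\setminus G\cdot e'$. We include a proof of the following standard fact.

\begin{lemma}\label{l:mono}
If $e<e'$, then $c_e<c_{e'}$.
\end{lemma}

\begin{proof}
On the simple $\mathfrak{sl}_2$-module of dimension $m$,
\[
\tr(h^2)=\frac{m^3-m}3=2\sum_{k=1}^{m-1}k(m-k)=2\sum_{k\ge1}k\rank(e^k).
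\]
The form $\langle~,~\rangle$ on $\fh$ is a positive combination of the Killing forms of the simple ideals $\fg_j$ of $\fg$. So there are constants $b_j>0$, independent of $e$, with
\[
c_e=\sum_jb_j\sum_{k\ge1}k\rank\big((\ad e)^k|_{\fg_j}\big).
\]
By semicontinuity, each of these ranks is at least as large for $e'$ as for $e$. One of them is strictly larger, because $\rank(\ad e)=\dim G\cdot e$.
\end{proof}

\subsection{Springer representations}\label{s:springer}
We use the following facts from \cite{Sp,BM} and \cite[\S24]{L1}. Let $\CB_e$ be the Springer fiber of $e$ and $d_e$ its dimension. Its cohomology vanishes in odd degrees and is a module for $W\times A(e)$, with $H^0$ trivial. The set $\widehat{A(e)}_0$ consists of the irreducible $A(e)$-modules that occur in it. We call $(e,\phi)$, with $\phi\in\widehat{A(e)}_0$, a Springer pair, and we consider such pairs up to conjugacy. The map
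\[
(e,\phi)\mapsto\sigma_{e,\phi}=\Hom_{A(e)}[\phi,H^{2d_e}(\CB_e)]
\]
is a bijection from Springer pairs to $\widehat W$. For $i<d_e$, only representations $\sigma_{e',\phi'}$ with $e'>e$ occur in $H^{2i}(\CB_e)$.

For real $t$, define a real-valued class function on $W$ by
\[
P^t_{e,\phi}=\sum_{i=0}^{d_e}t^{d_e-i}\,\Hom_{A(e)}[\phi,H^{2i}(\CB_e)].
\]
Let $\CR_{>c}$ be the complex span of the characters $\sigma_{e',\phi'}$ with $c_{e'}>c$. By Lemma \ref{l:mono},
\begin{equation}\label{e:tri}
P^t_{e,\phi}\in\sigma_{e,\phi}+\CR_{>c_e}.
\end{equation}
In particular, for each $t$ the $P^t_{e,\phi}$ form a basis of the class functions on $W$.

\subsection{Green functions}\label{s:green}
The group $A(e)$ acts on the algebra of invariant polynomials of the reductive Lie algebra $\fz_e$. Given $a\in A(e)$, choose homogeneous basic invariants that are eigenvectors of $a$, with degrees $k_j$ and eigenvalues $\zeta_j$. Put
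\[
m^t_e(a)=\prod_j(1-\zeta_jt^{k_j}).
\]

Let $\bG$ be the split adjoint group of type $\Phi$ over a field $\bF_q$ of large characteristic, with Frobenius map $F$ and integer-valued Green functions $Q_w$, $w\in W$. Its unipotent classes correspond to the nilpotent orbits in $\fg$. The following holds for infinitely many $q$, namely all powers of a suitable $q_0$. The $\bG^F$-classes in the class corresponding to $e$ have representatives $u_a$, indexed by $a\in A(e)$ up to conjugacy, such that, with $t=q^{-1}$:
\begin{enumerate}
\item[(G1)] $Q_w(u_a)=q^{d_e}\sum_{\phi\in\widehat{A(e)}_0}\phi(a)P^t_{e,\phi}(w)$.
\item[(G2)] $|Z_\bG(u_a)^F|=|Z_{A(e)}(a)|\,q^{n+2d_e}\,m^t_e(a)$.
\item[(G3)] $[Q_w,Q_{w'}]_{\bG^F}$ is $|Z_W(w)|/\det_V(q-w)$ if $w$ and $w'$ are conjugate, and is zero otherwise.
\item[(G4)] If $\phi,\phi'\in\widehat{A(e)}$ and exactly one of them is of Springer type, then the class functions $u_a\mapsto\phi(a)$ and $u_a\mapsto\phi'(a)$, extended by zero to $\bG^F$, are orthogonal.
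\end{enumerate}
Here (G1) is the cohomological formula for Green functions (\cite{Sp,Sh}, \cite[\S24]{L1}). Statement (G2) is the order formula for finite reductive groups \cite[\S2.9]{Ca}, together with $\dim Z_G(e)=n+2d_e$. Statement (G3) is \cite[Theorem 6.9]{DL}, and (G4) is part of \cite[Theorem 24.4]{L1}. See also the account in \cite[\S\S2--5]{DLM}.

\subsection{Standard modules}\label{s:hecke}
The graded Hecke algebra $\bH$ is generated by $\bC[W]$ and the polynomial algebra $\bC[\fh]\supset V$, with the relations
\begin{equation}\label{e:hecke}
s_\al\,v-s_\al(v)\,s_\al=2(v,\check\al),\qquad\al\in\Pi,\ v\in V.
\end{equation}

\begin{theorem}[{Lusztig \cite[\S8]{L2}, \cite[\S10]{L3}}]\label{t:std}
Each Springer pair determines a finite dimensional $\bH$-module $X_{e,\phi}$, the standard module, whose $W$-character is $P^1_{e,\phi}$ and on which every $p\in\bC[\fh]^W$ acts by the scalar $p(h)$.
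\end{theorem}

This module is the $\phi$-multiplicity space in the equivariant homology of $\CB_e$, specialized at the point $(h,1)$ of the Lie algebra of the stabilizer of $e$ in $G\times\bC^\times$. The group $W$ acts by Springer's construction, and $V$ acts by equivariant Chern classes. (The other common normalization differs by the automorphism $w\mapsto\sgn(w)w$, $v\mapsto-v$ of $\bH$.)

Since $-w_0$ permutes $\Pi$, there is an automorphism $\delta$ of $\bH$ with $\delta(v)=-w_0(v)$ and $\delta(w)=w_0ww_0$.

\begin{lemma}\label{l:theta}
There is an invertible linear operator $\theta$ on $X_{e,\phi}$ such that $\theta x=\delta(x)\theta$ for all $x\in\bH$.
\end{lemma}

\begin{proof}
The map $-w_0$ is induced by a pinned automorphism of $G$. By transport of structure along this automorphism, the $\delta$-twist of $X_{e,\phi}$ is isomorphic to $X_{e',\phi'}$ for some Springer pair $(e',\phi')$. Since $\delta$ is inner on $W$, twisting does not change the $W$-character, so $P^1_{e',\phi'}=P^1_{e,\phi}$. These functions form a basis, so the two pairs coincide.
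\end{proof}

Only the existence of $\theta$ will be used; we never compute it.

\section{Genuine $\wti W$-types}\label{sec:types}

In \S\ref{s:orth} and \S\ref{s:dirac} we modify the character $\sigma_{e,\phi}\chi$ in two ways, each time by an element of $\CR_{>c_e}\chi$. In \S\ref{s:compare} we show that the two results agree, and in \S\ref{s:proof} we deduce Theorem \ref{t:main}.

\subsection{Green polynomials at $-1$}\label{s:orth}
Following \cite{CH}, we specialize at $t=-1$ and put
\[
\Sigma_{e,\phi}=\big(P^{t}_{e,\phi}\,\chi\big)\big|_{t=-1}.
\]

\begin{proposition}[cf.\ \cite{CH}]\label{p:orth}\
\begin{enumerate}
\item If $e$ and $e'$ are not conjugate, then $[\Sigma_{e,\phi},\Sigma_{e',\phi'}]_{\wti W}=0$.
\item $\Sigma_{e,\phi}\ne0$ if and only if $\fz_e$ is toral.
\item If $e$ is distinguished, then $[\Sigma_{e,\phi},\Sigma_{e,\phi'}]_{\wti W}=\kappa\,\delta_{\phi,\phi'}$.
\end{enumerate}
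\end{proposition}

\begin{proof}
Let $t=q^{-1}$ be as in \S\ref{s:green}. Let $P$ be the square matrix $(P^t_{e,\phi}(w))$, with rows indexed by Springer pairs and columns by conjugacy classes of $W$. Substituting (G1) and (G2) into (G3) and multiplying by $q^n$ gives
\[
P^{\mathsf T}\Lambda P=\operatorname{diag}\left(\frac{|Z_W(w)|}{\det_V(1-tw)}\right),
\qquad
\Lambda_{(e,\phi),(e',\phi')}=\delta_{e,e'}\,[\phi/m^t_e,\phi']_{A(e)}.
\]
By (G4) and (G2), division by $m^t_e$ preserves the span of $\widehat{A(e)}_0$. Hence $\Lambda^{-1}$ is obtained from $\Lambda$ by replacing $1/m_e^t$ with $m_e^t$. Solving the matrix equation for $\Lambda^{-1}$, we find
\begin{equation}\label{e:orth}
\frac1{|W|}\sum_{w\in W}P^t_{e,\phi}(w)\,P^t_{e',\phi'}(w)\,{\det}_V(1-tw)=\delta_{e,e'}\,[m^t_e\phi,\phi']_{A(e)}.
\end{equation}
Both sides are polynomials in $t$, and they agree at infinitely many values, so we may set $t=-1$. Write $m_e$ for $m^t_e$ at this value. By Lemma \ref{l:chi},
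\[
[\Sigma_{e,\phi},\Sigma_{e',\phi'}]_{\wti W}=\kappa\,\delta_{e,e'}\,[m_e\phi,\phi']_{A(e)}.
\]
This proves (1). It also proves (3), since $m_e=1$ when $\fz_e=0$.

If $\fz_e$ is not toral, the Killing form of $[\fz_e,\fz_e]$ can be taken as one of the basic invariants. It has degree $2$ and is fixed by $A(e)$. So $1-t^2$ divides every $m^t_e(a)$, and $m_e=0$. If $\fz_e$ is toral, then $m_e(a)=\det_{\fz_e^*}(1+a)$. This is nonnegative, because $a$ has finite order and preserves the character lattice of the torus, and it is positive for $a=1$. Thus $[m_e\phi,\phi]_{A(e)}>0$. This proves (2).
\end{proof}

\subsection{The Dirac operator}\label{s:dirac}

\begin{proposition}\label{p:dirac}
For every Springer pair there is $Y_{e,\phi}\in\sigma_{e,\phi}+\CR_{>c_e}$ such that $Y_{e,\phi}\,\chi$ is a linear combination of genuine irreducible characters $\wti\sigma$ with $\wti\sigma(\Om)=c_e$.
\end{proposition}

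\begin{proof}
For $v\in V$, define elements of $\bH$ by
\[
T_v=\sum_{\beta>0}(v,\check\beta)s_\beta,\qquad\wti v=v-T_v .
\]
Let $\al$ be simple. By (\ref{e:hecke}), $s_\al vs_\al=s_\al(v)+2(v,\check\al)s_\al$. Since $s_\al$ permutes $R^+\setminus\{\al\}$, we also have $s_\al T_vs_\al=T_{s_\al(v)}+2(v,\check\al)s_\al$. Subtracting, we see that
\begin{equation}\label{e:equiv}
w\,\wti v\,w^{-1}=\wti{w(v)}
\end{equation}
for simple reflections $w$, and hence for all $w\in W$.

Let $X=X_{e,\phi}$, and let $\wti W$ act diagonally on $X\otimes\CS$. The Dirac operator on this space is $D=\sum_i\wti v_i\otimes v_i$, where $\{v_i\}$ is any orthonormal basis of $V$. By (\ref{e:equiv}) and (\ref{e:cliff}), $D$ anticommutes with every $\wti s_\beta$, and therefore with $\tau$. Since $\sum_i(v_i,\check\beta)v_i=|\check\beta|\,\beta/|\beta|$, the operator $\sum_iT_{v_i}\otimes v_i$ is $\tau$. The $v_i$ commute in $\bH$, so
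\[
D^2+\tau^2=(D+\tau)^2=\Big(\sum_iv_i\otimes v_i\Big)^2=-\sum_iv_i^2\otimes1=-c_e,
\]
where the last equality comes from Theorem \ref{t:std}. By Lemma \ref{l:tau},
\begin{equation}\label{e:square}
D^2=\Om-c_e .
\end{equation}

Put $J=w_0\theta$, with $\theta$ as in Lemma \ref{l:theta}. Then $J$ commutes with $W$. Since $-w_0$ permutes $R^+$, we have $\delta(\wti v)=-\wti{w_0(v)}$, so (\ref{e:equiv}) shows that $J$ anticommutes with every $\wti v$. By (\ref{e:tri}), $\sigma_{e,\phi}$ occurs once in $X$, and all other constituents lie in $\CR_{>c_e}$. Rescale $J$ so that it is the identity on $\sigma_{e,\phi}$. Then the function
\[
Y_{e,\phi}(w)=\tr(wJ,X)
\]
lies in $\sigma_{e,\phi}+\CR_{>c_e}$, and $Y_{e,\phi}(w)\chi(\wti w)$ is the trace of $\wti w\,(J\otimes1)$ on $X\otimes\CS$.

The operator $D(1\otimes\epsilon)$ commutes with $\wti W$ and anticommutes with $J\otimes1$. By (\ref{e:square}), it is invertible on each eigenspace of $\Om$ with eigenvalue different from $c_e$. On such an eigenspace, $\wti w\,(J\otimes1)$ is conjugate to its negative and has trace zero. So only the $c_e$-eigenspace contributes. Since $J\otimes1$ commutes with $\wti W$, this contribution is a linear combination of the irreducible characters occurring in that eigenspace.
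\end{proof}

\subsection{The comparison}\label{s:compare}
Recall the representation $E_{e,\phi}$ from (\ref{e:E}). It is defined for every Springer pair, and it may be zero.

\begin{proposition}\label{p:compare}
The character of $E_{e,\phi}$ is $\Sigma_{e,\phi}$.
\end{proposition}

\begin{proof}
Let $\CF=\CR_{>c_e}\,\chi$. The families $Y_{e',\phi'}$ and $P^{t}_{e',\phi'}$ are both unitriangular with respect to the $\sigma_{e',\phi'}$, ordered by $c_{e'}$. Hence
\[
\CF=\operatorname{span}\{Y_{e',\phi'}\,\chi:\ c_{e'}>c_e\}=\operatorname{span}\{\Sigma_{e',\phi'}:\ c_{e'}>c_e\}.
\]

By the first description and Proposition \ref{p:dirac}, elements of $\CF$ involve only characters $\wti\sigma$ with $\wti\sigma(\Om)>c_e$. So $E_{e,\phi}$ is orthogonal to $\CF$. Moreover, taking the part with eigenvalue $c_e$ in the relation $\sigma_{e,\phi}\chi\in Y_{e,\phi}\chi+\CF$ gives $E_{e,\phi}=Y_{e,\phi}\chi$. In particular, $E_{e,\phi}\in\sigma_{e,\phi}\chi+\CF$.

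By the second description and Proposition \ref{p:orth}(1), $\Sigma_{e,\phi}$ is also orthogonal to $\CF$. By (\ref{e:tri}), it also lies in $\sigma_{e,\phi}\chi+\CF$. The difference $E_{e,\phi}-\Sigma_{e,\phi}$ therefore lies in $\CF\cap\CF^\perp=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}
Let $\wti\sigma\in\widehat{\wti W}_{\mathsf{gen}}$. It occurs in $(\wti\sigma\otimes\CS^*)\otimes\CS$. Since $\wti\sigma\otimes\CS^*$ factors through $W$, the character of this tensor product is a linear combination of the $\Sigma_{e,\phi}$. By Proposition \ref{p:compare}, $\wti\sigma$ occurs in some $E_{e,\phi}$. Representations with orthogonal characters have no common constituent, so Proposition \ref{p:orth}(1) shows that the orbit of $e$ is unique. We define
\[
\Psi(\wti\sigma)=[(e,h,f)]\quad\text{if $\wti\sigma$ occurs in $E_{e,\phi}$ for some }\phi\in\widehat{A(e)}_0 .
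\]
By Proposition \ref{p:orth}(2), the image of $\Psi$ is exactly $\CT_0(G)$. Part (1) and the second assertion of part (2) hold by the definition of $E_{e,\phi}$.

Let $\fz_e$ be toral, so that $E_{e,\phi}\neq0$ for every $\phi\in\widehat{A(e)}_0$. Tensoring with $\sgn$ does not change the action of $\Om$. If $\kappa=1$, then $E_{e,\phi}\subset\sigma_{e,\phi}\otimes S$ and $E_{e,\phi}\otimes\sgn\cong E_{e,\phi}$. If $\kappa=2$, then
\[
E_{e,\phi}=E^+\oplus E^-,\qquad E^\pm\subset\sigma_{e,\phi}\otimes S^\pm,\qquad E^-\cong E^+\otimes\sgn,
\]
so both summands are nonzero. This proves the first assertion of part (2).

Finally, let $e$ be distinguished. By Proposition \ref{p:orth}(3), $[E_{e,\phi},E_{e,\phi'}]_{\wti W}=\kappa\,\delta_{\phi,\phi'}$. So $E_{e,\phi}$ is irreducible if $\kappa=1$, and $E^+$ and $E^-$ are irreducible if $\kappa=2$. In either case the constituents of $E_{e,\phi}$ form one $\sim$-class. Different $\phi$ give different classes by orthogonality, and these classes exhaust the fiber by the definition of $\Psi$. This proves part (3). \qed

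\begin{remark}
Properties (1) and (2) determine $\Psi$. Indeed, if a map with these properties sends $\wti\sigma$ to $[(e,h,f)]$, then $\wti\sigma$ occurs in some $E_{e,\phi}$.
\end{remark}

\end{document}
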